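\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent{\sc Proof.}\;}

\begin{document}
\title[Definite bundles]{Definite bundles on the algebraic sphere are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12.3cm}{\small
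{\sc Abstract.}
Let $R$ denote the coordinate ring of the real $2$-sphere, and $G$ a simply connected compact Lie group. We show that an algebraic principal $G$-bundle over $R$ is trivial as soon as it is trivial at one real point. As a consequence, every finitely generated projective module over $\HH\otimes R$ is free, which settles the quaternionic case of the comparison between algebraic and topological vector bundles on $S^2$. Moreover, a positive definite quadratic or Hermitian space over $R$ has an orthonormal basis whenever its topological bundle is trivial. Both statements are known to fail on the affine plane.

The proof uses Hecke modifications along the conic at infinity, and the factorisation property of instanton moduli spaces.}

\bigskip
\tableofcontents

\section{Introduction}
Projective modules were proposed by Serre as the algebraic counterparts of vector bundles, and the coordinate rings of real spheres were among the earliest test cases (see~\cite{Swan62}). For these rings, algebra and topology agree stably, by the work of Fossum and Swan~\cite{Fossum,Swan87}. The unstable comparison is more delicate, even on the $2$-sphere.

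We first recall the problem. The consequences of the main theorem and a plan of its proof are given in \S\ref{sec.results}. Our references are~\cite{Lam} for Serre's problem and its quadratic analogue, \cite{Serre} for Galois cohomology, and~\cite{Bourbaki} for root systems.

\subsection{}
Let
\[ R=\RR[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2-1),\qquad U=\operatorname{Spec}R, \]
and write $R_D=D\otimes_\RR R$ for $D=\RR,\CC,\HH$. Modules are assumed to be finitely generated. A projective $R_D$-module gives a topological $D$-vector bundle on $S^2$, and one asks whether the bundle determines the module. This problem is studied in~\cite{Moore,BO,Swan93}. The answer is affirmative for $D=\CC$, and also for $D=\RR$ by a theorem of Barge and Ojanguren. Since all quaternionic bundles on $S^2$ are trivial, the remaining case reads:
\begin{center}\sl Is every projective $R_\HH$-module free?\end{center}
As far as we know, this has remained open since Swan's paper~\cite{Swan93}.

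The question belongs to a wider one about bundles with anisotropic structure group, and on the plane such bundles behave badly. Ojanguren and Sridharan~\cite{OS} found projective modules over $\HH[x,y]$ which are not free. Parimala~\cite{Parimala} found positive definite quadratic spaces over $\RR[x,y]$ with no orthonormal basis, thereby refuting the quadratic analogue of Serre's conjecture. Raghunathan~\cite{Raghunathan} exhibited the same phenomenon for many other anisotropic groups, and the homotopical classification of torsors in~\cite{AHW} accordingly assumes isotropy. The Witt rings of spheres are computed in~\cite{Xie}, but a Witt class records a definite space only up to stabilisation.

\subsection{}
A \emph{definite space} over $R_D$ is a projective module with a unimodular Hermitian form (a symmetric form if $D=\RR$), which is positive definite at each point of $S^2$. It is \emph{standard} if it has an orthonormal basis. Such a basis may be far from obvious.

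\begin{Example}\rm
Let $L_d$ denote the complex polynomial functions on the sphere $|z_1|^2+|z_2|^2=1$ such that $f(e^{i\varphi}z)=e^{id\varphi}f(z)$. Then $L_0\simeq R_\CC$, and $L_d$ is a definite space of rank one under $(f,g)\mapsto f\bar g$. The orthogonal sum $L_2\perp L_{-2}$ is topologically trivial. Let $\omega$ be a primitive cube root of unity, and put
\[ p=z_1(1-\omega|z_2|^2),\qquad q=z_2^3 . \]
Then $|p|^2+|q|^2=1$, because $(1-t)(1+t+t^2)+t^3=1$. The functions
\[ f=p\,z_1-q\,\bar z_2,\qquad g=p\,z_2+q\,\bar z_1 \]
lie in $L_2$ and satisfy $|f|^2+|g|^2=1$. Hence $(f,\bar g),(g,-\bar f)$ is an orthonormal basis of $L_2\perp L_{-2}$.
\end{Example}

Regard a compact Lie group $G$ as an algebraic group over $\RR$. A \emph{$G$-bundle} will mean an algebraic torsor under $G$ (for the \'etale topology). We call a $G$-bundle on $U$ \emph{definite} if its fibre over some point of $S^2$ has a real point. Since $S^2$ is connected, the same is then true of every such fibre.

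\begin{Theorem}\label{main.theorem}\sl
If $G$ is a simply connected compact Lie group, then every definite $G$-bundle on $U$ is trivial.
\end{Theorem}

\subsection{Results}\label{sec.results}
For the classical groups, Theorem~\ref{main.theorem} leads to the following statements, which are deduced in \S\ref{sec.classical}.

\begin{Theorem}\label{classical.theorem}\sl
\begin{enumerate}
\item Every projective $R_\HH$-module is free.
\item A definite space over $R$, $R_\CC$ or $R_\HH$ is standard if and only if its topological bundle on $S^2$ is trivial.
\item An $n\times m$ matrix over $R_D$ with orthonormal columns can be completed to an $n\times n$ unitary matrix over $R_D$, provided that $(D,n-m)\neq(\RR,2)$.
\end{enumerate}
\end{Theorem}

The exception in (3) is necessary, as the column $(x_1,x_2,x_3)$ shows. The exceptional groups give further statements of the same kind. For instance, an octonion algebra over $R$ with positive definite norm is extended from $\RR$.

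We study a bundle by extending it to a projective surface, as Knus, Ojanguren and Parimala~\cite{KOP} did for the plane. In their setting the line at infinity has real points, and this makes the extension unique. The sphere has a conic without real points at infinity, so a bundle has many extensions. In \S\ref{sec.modifications} we choose one which is trivial along the conic. In \S\ref{sec.rigidity} we show that all its small deformations are again extensions of the \emph{same} bundle on $U$; this is the main step. A connectedness argument in \S\ref{sec.connected} completes the proof.

\subsection{The quadric}\label{sec.quadric}
Let $X\subseteq\PP^3_\RR$ be the surface $x_1^2+x_2^2+x_3^2=x_0^2$, and $\Delta$ the conic $x_0=0$. Thus $U=X\setminus\Delta$ and $X(\RR)=S^2$. Over $\CC$, the surface is $\PP^1\times\PP^1$, the conic has type $(1,1)$, and $K_X=-2\Delta$. An object is called \emph{real} if it is defined over $\RR$.

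Write $\cO(m)$ for the line bundle of degree $m$ on $\Delta_\CC\simeq\PP^1$, so that $\cO_X(\Delta)|_\Delta=\cO(2)$. Its sections form the space $S_m$ of binary $m$-ics, and
\begin{equation} S_m\cdot S_n=S_{m+n}\qquad(m,n\ge0). \label{product}\end{equation}

A real divisor on $\Delta$ has even degree, and $\cO(m)$ is real when $m$ is even. It follows that \emph{a real vector bundle on $\Delta$ with complexification $\cO(m)^{\oplus r}$ has a real line subbundle of degree at least $m-1$.} Indeed, twist it into $\cO^{\oplus r}$ or $\cO(1)^{\oplus r}$. A nonzero real section then has a zero divisor of even degree at most one, so it vanishes nowhere.

\subsection{Bundles on a rational curve}
Since $G$ is a product of simple groups, we assume until \S\ref{sec.classical} that it is simple. Let $T$ be a maximal torus, $W$ the Weyl group, $\g$ the complexified Lie algebra, $\theta$ the highest root, and $h$ the dual Coxeter number.

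By Grothendieck's theorem~\cite{Grothendieck}, a $G_\CC$-bundle on $\PP^1_\CC$ is induced from $\cO(1)$ by an element $\lambda$ of the coroot lattice. We call $\lambda$ its \emph{type}; it is unique up to $W$. The adjoint bundle is
\begin{equation}
(\mathfrak t\otimes\cO)\oplus\bigoplus_\alpha\,\g_\alpha\otimes\cO(\langle\alpha,\lambda\rangle). \label{splitting}
\end{equation}
In a versal family, the bundles of type $\lambda$ occur in codimension equal to the dimension $h^1(\lambda)$ of the first cohomology of (\ref{splitting}) (see~\cite{Ramanathan}).

\begin{Lemma}\label{lemma.types}\sl
If $\lambda$ is dominant, then $h^1(\lambda)\le1$ exactly when $\lambda\in\{0,\theta^\vee\}$.
\end{Lemma}
\demo We have $h^1(\lambda)=\sum_{\alpha>0}\max(\langle\alpha,\lambda\rangle-1,0)$, which equals $0,1$ for $\lambda=0,\theta^\vee$ respectively. Recall that an element of the coroot lattice on which all roots take values in $\{0,\pm1\}$ is zero. If $h^1(\lambda)=0$, this applies to $\lambda$. If $h^1(\lambda)=1$, then $\langle\theta,\lambda\rangle=2$ and the other positive roots take values in $\{0,1\}$, so it applies to $\lambda-\theta^\vee$. \qed

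\section{Definite bundles on the quadric}
In this section we extend our bundles to $X$, and record their basic properties.

\subsection{}
A $G$-bundle on $X$ is called definite if its restriction to $U$ is.

\begin{Lemma}\label{lemma.extension}\sl
Every $G$-bundle on $U$ extends to $X$.
\end{Lemma}
\demo The function field $\kappa$ of $\Delta$ is not formally real, and $\kappa(\sqrt{-1})\simeq\CC(s)$. Hence $\kappa$ has cohomological dimension one. Since $G$ is simply connected, $H^1(\kappa(\!(t)\!),G)$ is trivial by~\cite[Th.~4.7]{BT}. Thus the bundle is trivial over the completion of the function field of $X$ along $\Delta$, and by patching it extends over the generic point of $\Delta$. It is now defined outside a finite set. A torsor under a reductive group on a smooth surface extends across such a set, by~\cite[Th.~6.13]{CTS}. \qed

\begin{Lemma}\label{lemma.realcurve}\sl
A $G$-bundle on $\PP^1_\RR$ which is trivial at a real point has type $0$.
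\end{Lemma}
\demo Otherwise the summands of nonnegative degree in (\ref{splitting}) form a bundle of proper parabolic subalgebras. This bundle is canonical, and hence real. At the given point we would get a real proper parabolic subalgebra of a compact Lie algebra, which is impossible. \qed

\subsection{}\label{sec.vanishing}
Let $P$ be a definite bundle on $X$. The smooth real plane sections of $X$ having real points cover a Zariski dense subset, and $\ad P$ is trivial on each of them. Hence $\ad P\otimes L$ has no sections if $L\cdot\Delta<0$. In particular $h^0(\ad P)\le\dim G$, as one sees by restricting to one such plane section. By Serre duality,
\begin{equation}
H^2(X,\ad P(-E))=0,\quad\text{if $E$ is zero, a line of $X_\CC$, or $\Delta$.} \label{vanishing}
\end{equation}
The \emph{instanton number} $k(P)\in\ZZ$ is defined by $c_2(\ad P)=2h\,k(P)$. Riemann--Roch gives
\begin{equation} \chi(\ad P)=\dim G-2h\,k(P), \label{RR}\end{equation}
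and therefore $k(P)\ge0$. We say that $P$ is \emph{mild} if $P|_\Delta$ has type $0$ or $\theta^\vee$.

\subsection{}\label{sec.versal}
The stack of $G$-bundles on $X$ is algebraic, and it is smooth at $P$ by (\ref{vanishing}). Take a smooth chart with a real point over $P$ (see~\cite[Th.~6.3]{LMB}), and cut it by a real slice. This gives a \emph{semi-universal deformation} $\{P_b\}_{b\in B}$. Here $B$ is a smooth real variety with a real point $b_0$, we have $P_{b_0}=P$, and the Kodaira--Spencer map
\[ T_{b_0}B\otimes\CC\lra H^1(X_\CC,\ad P) \]
is bijective. The family is versal near $b_0$, and its nearby real members are definite.

All our families will be algebraic. We freely pass to \'etale neighbourhoods of real points in the parameter space, which does not affect the real analytic germ.

\section{Modifications along the conic}\label{sec.modifications}
In this section we alter a bundle along $\Delta$ without changing it on $U$. The local groups involved are parahoric subgroups, which we describe by means of a ramified cover as in~\cite{BS}.

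\subsection{}
We work over $\CC$ for the moment. Fix a root $\beta$, which is not a short root of $G_2$. Its coroot defines a grading
\[ \g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2 . \]
Let $Q,Q^-$ be the parabolic subgroups with Lie algebras $\g_{\ge0},\g_{\le0}$. The centraliser $H$ of $\beta^\vee(-1)$ is connected, with Lie algebra $\g_{-2}\oplus\g_0\oplus\g_2$. Put
\[ Z=H/(H\cap Q^-),\qquad r=\dim\g_2 . \]
Then $Z$ is a smooth quadric of odd dimension $r$. If $\beta$ is long, then $r=1$. If $\beta$ is short, then $r=2n-1,\,3,\,7$ for the types $B_n,C_n,F_4$ respectively, and the simple factor of $\operatorname{Lie}H$ containing $\g_2$ is $\mathfrak{so}_{r+2}$.

Define two sheaves of groups on the \'etale site of $X_\CC$. Let $\cK$ consist of the maps to $G$ whose values along $\Delta$ lie in $Q$. Let $t$ be a local equation of $\Delta$, and $s^2=t$. Let $\cP$ consist of the maps $\gamma$ to $G$, defined off $\Delta$, such that
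\[ \tilde\gamma=\beta^\vee(s)\,\gamma\,\beta^\vee(s)^{-1} \]
is regular along $s=0$. This condition does not depend on $t$. The substitution $s\mapsto-s$ conjugates $\tilde\gamma$ by $\beta^\vee(-1)$, hence $\tilde\gamma|_{s=0}$ takes values in $H$.

\begin{Lemma}\label{lemma.parahoric}\sl
We have $\cK=\{\gamma\in\cP:\tilde\gamma|_{s=0}\in Q^-\}$. Locally, $\cP/\cK$ is the sheaf of maps from $\Delta$ to $Z$.
\end{Lemma}
\demo Both $Q$ and $Q^-$ lie in the open cell of elements
\[ \exp(a_{-2}+a_{-1})\;l\;\exp(a_1+a_2),\qquad a_i\in\g_i,\quad l\in Q\cap Q^-, \]
and this expression is unique. Passing from $\gamma$ to $\tilde\gamma$ multiplies $a_i$ by $s^i$. If $\gamma\in\cK$, then $a_{-1},a_{-2}$ are divisible by $t$, so $\tilde\gamma$ is regular and $\tilde\gamma|_{s=0}\in Q^-$.

Conversely, suppose that $\tilde\gamma|_{s=0}\in Q^-$. The components $\tilde a_1,\tilde a_2$ of $\tilde\gamma$ vanish at $s=0$. Moreover $\tilde a_i$ has the parity of $i$ as a function of $s$, and the Levi component is even. Hence each $s^{-i}\tilde a_i$ is regular in $t$, and it is divisible by $t$ when $i<0$. Thus $\gamma\in\cK$.

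Finally, a map from $\Delta$ to $Z$ lifts locally to a map $y$ from $X$ to $H$, and then $\beta^\vee(s)^{-1}y\,\beta^\vee(s)$ lies in $\cP$. \qed

\medskip
The Lie algebra of $\cP$ is
\begin{equation}
t^{-1}\g_2\cO\oplus\g_1\cO\oplus\g_0\cO\oplus t\g_{-1}\cO\oplus t\g_{-2}\cO. \label{lattice}
\end{equation}
That of $\cK$ is obtained by omitting the factor $t^{-1}$.

\subsection{}\label{sec.construction}
Let $P$ be a bundle on $X_\CC$, together with a reduction of $P|_\Delta$ to $Q$. This is the same as a $\cK$-torsor, and it induces a $\cP$-torsor. By Lemma~\ref{lemma.parahoric}, the $\cK$-subtorsors of the latter correspond to the sections of a bundle
\[ \cZ\lra\Delta \]
with fibre $Z$. (Replacing $t$ by $vt$ changes the local identification by $\beta^\vee(\sqrt v)$, whose action on $Z$ is well defined.)

Thus each section $u$ gives a $G$-bundle $P_u$, a reduction of $P_u|_\Delta$ to $Q$, and an isomorphism
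\[ P_u|_U\simeq P|_U . \]
The bundle $P$ itself corresponds to a section $u_0$.

The sheaf $\cP$ depends only on $Q$, because the possible choices of $\beta^\vee$ are conjugate under $Q\subseteq\cK$. Hence the construction is canonical, and it works in families. Call the reduction real if the associated subbundle of parabolic subalgebras of $\ad P|_\Delta$ is real. If $P$ and the reduction are real, then so is $\cZ$, and each real section gives a real bundle which is isomorphic to $P$ over $U$.

The root $\beta$ is a character of $Q$. Let $d(u)$ denote the degree of the line bundle which it associates to the reduction of $P_u|_\Delta$.

\begin{Lemma}\label{lemma.degree}\sl
The normal bundle of $u$ in $\cZ$ has degree $r\,(d(u)+2)$, and
\[ 2h\,(k(P_u)-k(P))=(2r+\tfrac12\dim\g_1)\,(d(u)-d(u_0)). \]
\end{Lemma}
\demo The roots occurring in $\g_i$ are permuted by $\alpha\mapsto i\beta-\alpha$, so their sum is $\frac i2(\dim\g_i)\,\beta$. Hence the $i$-th graded piece of $\ad P_u|_\Delta$ has degree $\frac i2(\dim\g_i)\,d(u)$. By (\ref{lattice}), the normal bundle $N_u$ is the top piece twisted by $\cO(2)$. This gives the first claim.

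Let $\mathfrak p$ be the adjoint sheaf of the $\cP$-torsor, which is independent of $u$. Let $\mathfrak k_u$ be that of the $\cK$-torsor. Then $\mathfrak p/\mathfrak k_u=N_u$, whereas $\ad P_u/\mathfrak k_u$ is made up of the pieces with $i=-1,-2$. Therefore
\[ \chi(\ad P_u)=\text{constant}-r\,d(u)-(r+\tfrac12\dim\g_1)\,d(u). \]
Now use (\ref{RR}). \qed

\begin{Lemma}\label{lemma.section}\sl
If $P$ and the reduction are real, then $\cZ$ has a real section $u$ with $d(u)\le0$.
\end{Lemma}
\demo Since $r$ is odd, the automorphism group of $Z$ is $SO_{r+2}$. Hence $\cZ$ is the bundle of isotropic lines in a real orthogonal bundle $V$ of rank $r+2$ on $\Delta$. The section given by an isotropic line bundle $M$ has normal bundle $\mathit{Hom}(M,M^\perp/M)$, of degree $-r\deg M$. Thus $d(u)=-\deg M-2$, and we need a real isotropic $M$ with $\deg M\ge-2$.

If $V_\CC$ is nontrivial, its summands of largest degree $m\ge1$ form a real isotropic subbundle, and we apply \S\ref{sec.quadric}. Otherwise $V$ is the constant bundle attached to a real quadratic space. If this space is indefinite, take a constant isotropic line. If it is definite, then the isotropic lines in a three-dimensional subspace form a conic isomorphic to $\Delta$, and the tautological line bundle has degree $-2$. \qed

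\subsection{}
We now pick a good extension. The method of improving a bundle by successive modifications goes back to Langton~\cite{Langton}.

\begin{Proposition}\label{prop.minimal}\sl
Every definite bundle on $U$ has an extension $P$ to $X$ such that $P|_\Delta$ has type $0$.
\end{Proposition}
\demo Choose an extension with the least instanton number, and suppose that its type $\lambda$ is nonzero. By Lemmas~\ref{lemma.degree} and~\ref{lemma.section}, we get a contradiction once we find a real reduction with $d(u_0)>0$.

The automorphism group of $P|_\Delta$ is a real linear algebraic group. Choose a real maximal torus in it. Over $\CC$ this torus is conjugate to $T$, and its weight decomposition of $\ad P|_\Delta$ is (\ref{splitting}). Complex conjugation permutes the summands through an involution $\tau$ of the root system. It preserves their degrees, so it fixes $\lambda$.

Conjugation acts by $-1$ on the roots of the compact group $G$, and $\ad P$ is an inner twist of its Lie algebra. Hence $w=-\tau$ belongs to $W$. The $(-1)$-eigenspace of an involution in $W$ is spanned by roots. Since $w\lambda=-\lambda$, there is a root $\beta$ such that
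\[ \tau\beta=\beta,\qquad\langle\beta,\lambda\rangle>0 . \]
The summands with $\langle\alpha,\beta^\vee\rangle\ge0$, together with $\mathfrak t\otimes\cO$, give a real reduction with $d(u_0)=\langle\beta,\lambda\rangle>0$.

This finishes the proof, unless $G=G_2$ and no long root will serve. In that case $w$ is the reflection in a short root $\beta$, and $\lambda=c\,\beta^\vee$ for an integer $c\ge1$. The top piece of (\ref{splitting}) is $\cO(3c)^{\oplus2}$. All its nonzero vectors are long root vectors, since the Levi subgroup permutes them transitively. By \S\ref{sec.quadric} it has a real line subbundle of positive degree. The stabiliser of this line is a real reduction attached to a long root, with $d(u_0)>0$. \qed

\section{Local rigidity}\label{sec.rigidity}
The purpose of this section is to prove the following.

\begin{Proposition}\label{prop.rigidity}\sl
Let $P$ be a mild definite bundle on $X$, with semi-universal deformation $\{P_b\}$. Then $P_b|_U\simeq P|_U$ over $\RR$, for all $b\in B(\RR)$ near $b_0$.
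\end{Proposition}

Modifications will supply vector fields on $B$ which come from simple poles along $\Delta$. Their Lie brackets account for poles of all orders, and hence for all deformations.

\subsection{}
For $j\ge0$, let
\[ \fa_j=H^0(\Delta_\CC,\ad P(j\Delta)|_\Delta). \]
The direct sum of these spaces is a graded Lie algebra. Write $\g=\bigoplus\g^i$ for the grading by the type $\lambda\in\{0,\theta^\vee\}$. Since $|i|\le2$, for $j\ge1$ we have
\[ \fa_j=\bigoplus_i\g^i\otimes S_{2j+i}, \]
where all the indices $2j+i$ are nonnegative. It follows from (\ref{product}) and $[\g,\g]=\g$ that
\begin{equation} [\fa_1,\fa_j]=\fa_{j+1}\qquad(j\ge1). \label{generation}\end{equation}

Call $e\in\fa_1$ \emph{good} if it satisfies the following conditions:
\begin{itemize}
\item it is real;
\item its value at each point of $\Delta_\CC$ is a (nonzero) long root vector;
\item the image of $[e,-]:\ad P|_\Delta\to\ad P(\Delta)|_\Delta$ has vanishing $H^1$.
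\end{itemize}

\begin{Lemma}\label{lemma.good}\sl
The good elements span $\fa_1$ over $\CC$.
\end{Lemma}
\demo The real automorphisms of $P|_\Delta$ permute the good elements, so their span is an $\fa_0$-module. It suffices to find one good element which generates $\fa_1$ as an $\fa_0$-module.

Assume $\lambda=\theta^\vee$. Choose a real torus as in the proof of Proposition~\ref{prop.minimal}. Since $\tau$ fixes $\lambda$, the summand $\g_{-\theta}\otimes\cO(-2)$ is real. Let $e$ be a real generator of $\g_{-\theta}\otimes S_0\subseteq\fa_1$. The map $[e,-]$ kills the summand $\g_{-\theta}\otimes\cO(-2)$, and all other summands have degree at least $-1$. Hence $e$ is good. Now $\fa_0=\g^0\oplus(\g^1\otimes S_1)\oplus(\g^2\otimes S_2)$, and a lowest root vector generates $\g$ under $\g^0\oplus\g^1\oplus\g^2$. By (\ref{product}), $e$ generates $\fa_1$.

Assume $\lambda=0$. Then $P|_\Delta$ is pulled back from a $G$-torsor over $\RR$. Such a torsor is represented by an element $z\in T(\RR)$ with $z^2=1$ (see~\cite[III, \S4.5]{Serre}). A root $\alpha$ is compact for the twisted real form exactly when $\alpha(z)=1$.

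There is always a long root with this property. If a sum of two long roots is a long root, then one of these three will do. Otherwise $G$ has type $C_n$ with $n\ge1$. Each long root is then twice a character of $T$, so it takes the value $1$ on $z$.

Thus the twisted form contains a copy of $\mathfrak{su}_2$ attached to a long root. Its nilpotent lines form a real conic isomorphic to $\Delta$. The tautological inclusion of $\cO(-2)$ is a real element
\[ e=\sum_{i=1}^3y_i\otimes s_i\in\g\otimes S_2=\fa_1, \]
where the $y_i$ are linearly independent and the $s_i$ form a basis of $S_2$. The image of $[e,-]$ is a quotient of a trivial bundle, so $e$ is good. By Burnside's theorem the enveloping algebra of $\fa_0=\g$ acts on $\g$ as the full matrix algebra. Hence $e$ generates $\fa_1$. \qed

\subsection{}\label{sec.moves}
Let $e$ be good. It is a section of a fibre bundle over $\Delta$ whose fibre is the orbit of long root vectors. The normal bundle of this section is the image of $[e,-]$, which has no $H^1$. Hence $e$ extends to a real family of such sections $e_b$ for the bundles $P_b$.

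The line spanned by $e_b$ defines a real reduction for $\beta=\theta$, and thus a $\PP^1$-bundle $\cZ_b$. The normal bundle of the section $u_0$ is trivialised by $e_b$. Since $H^1(\cO_\Delta)=0$, this section moves in a real family $u(b,\epsilon)$ whose velocity at $\epsilon=0$ is $e_b$.

By \S\ref{sec.construction} we get a family of bundles $P_{b,\epsilon}$, with $P_{b,0}=P_b$, and with isomorphisms $P_{b,\epsilon}|_U\simeq P_b|_U$. By versality there is a real map $\Psi$, defined near $(b_0,0)$, such that
\[ \Psi(b,0)=b,\qquad P_{\Psi(b,\epsilon)}\simeq P_{b,\epsilon}, \]
where the isomorphism is the identity for $\epsilon=0$. Define a vector field on $B$ by
\[ \xi_e=\partial\Psi/\partial\epsilon\,|_{\epsilon=0}. \]

\begin{Lemma}\label{lemma.brackets}\sl
The fields $\xi_e$ and their iterated brackets span $T_{b_0}B$.
\end{Lemma}
\demo Let $\xi$ be a holomorphic vector field near $b_0$. By a \emph{lift of order $j\ge1$} we mean a $G$-invariant meromorphic vector field on the total space of the family, which projects to $(\xi,0)$ on $B\times X$, and has at most a pole of order $j$ along $\Delta$. In a local trivialisation it has the form $\xi+A$, where $t^jA$ is a regular $\g$-valued function. At $b_0$ it has a polar part in
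\[ \Pi_j=H^0(X_\CC,\ad P(j\Delta)/\ad P), \]
and a leading term in $\fa_j$.

The Kodaira--Spencer cocycle of $\xi$ consists of the differences of local regular lifts. Hence, up to sign, the class of $\xi(b_0)$ is the image of the polar part under the connecting map
\[ \partial:\Pi_j\lra H^1(X_\CC,\ad P). \]

Locally, $P_{b,\epsilon}$ is obtained from $P_b$ by an element of $\cP$ which equals $1$ at $\epsilon=0$. By (\ref{lattice}), the derivative of this element at $\epsilon=0$ has a simple pole, with leading term $e_b$. Therefore, differentiating the isomorphism $P_b|_U\simeq P_{\Psi(b,\epsilon)}|_U$ gives a lift of $\xi_e$ of order $1$, with leading term $\pm e$.

With a suitable sign convention for the bracket on $\g$, we have
\[ [\xi+A,\xi'+A']=[\xi,\xi']+\xi(A')-\xi'(A)+[A,A']. \]
Differentiation along $B$ does not increase the order of a pole. Hence the bracket of two lifts of orders $j,j'$ is a lift of order $j+j'$, and its leading term is the bracket of their leading terms.

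By Lemma~\ref{lemma.good} and (\ref{generation}), the leading terms of the brackets of length $j$ span $\fa_j$. The kernel of $\Pi_j\to\fa_j$ is $\Pi_{j-1}$. By induction, the polar parts of the brackets of length at most $j$ span $\Pi_j$. Since $\Delta$ is ample, $\partial$ is surjective for large $j$. Thus the brackets span $T_{b_0}B\otimes\CC$. They are real, so they span $T_{b_0}B$. \qed

\subsection{}
The next lemma is a form of the orbit theorem of Stefan and Sussmann~\cite{Stefan,Sussmann}. We include a proof, since our maps $\Psi$ need not be flows.

Consider a manifold $N$ with an equivalence relation. Call a locally defined vector field \emph{admissible} if it equals $\partial\Psi/\partial\epsilon|_{\epsilon=0}$ for a smooth map $\Psi$, such that $\Psi(b,0)=b$ and $\Psi(b,\epsilon)$ is always equivalent to $b$.

\begin{Lemma}\label{lemma.orbit}\sl
If the admissible fields and their iterated brackets span $T_{b_0}N$, then the equivalence class of $b_0$ is a neighbourhood of $b_0$.
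\end{Lemma}
\demo Let $V_b\subseteq T_bN$ be the span of the values of admissible fields. Let $\xi$ be an admissible field coming from $\Psi$. For small $\epsilon$, the map $\Psi_\epsilon=\Psi(-,\epsilon)$ is a local diffeomorphism which preserves equivalence classes. Conjugation by it carries admissible fields to admissible fields, so it preserves the distribution $V$.

Hence, if a field $\zeta$ takes values in $V$, then $(\Psi_\epsilon^*\zeta)(b)\in V_b$ for all small $\epsilon$. Differentiating gives $[\xi,\zeta](b)\in V_b$. It follows that $V_{b_0}=T_{b_0}N$.

Choose $\Psi^1,\dots,\Psi^m$ whose fields form a basis of $T_{b_0}N$. The map
\[ (\epsilon_1,\dots,\epsilon_m)\longmapsto\Psi^1_{\epsilon_1}\circ\dots\circ\Psi^m_{\epsilon_m}(b_0) \]
is a local diffeomorphism at the origin, and its image lies in the class of $b_0$. \qed

\medskip
Now declare two points of $B(\RR)$ equivalent if their bundles are isomorphic over $U$. The fields $\xi_e$ are admissible, so Proposition~\ref{prop.rigidity} follows from Lemmas~\ref{lemma.brackets} and~\ref{lemma.orbit}. \qed

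\section{The space of definite bundles}\label{sec.connected}
In this section we complete the proof of Theorem~\ref{main.theorem}.

\subsection{}\label{sec.nearby}
Let $P$ be any definite bundle on $X$, with semi-universal deformation $B$. By (\ref{vanishing}), the map $H^1(\ad P)\to H^1(\ad P|_\Delta)$ is surjective. Hence the restricted family on $\Delta$ is versal near $b_0$. By Lemma~\ref{lemma.types}, the bundles which are not mild form a closed subvariety of codimension at least two. The mild points of a small ball in $B(\RR)$ therefore form a dense connected open set.

By Proposition~\ref{prop.rigidity}, all these points give the same isomorphism class of bundles on $U$. Denote this class by $c(P)$. Since $B$ is versal at all nearby points, we have the following:
\begin{itemize}
\item $c(P)$ is locally constant in real families;
\item if $P$ is mild, then $c(P)$ is the class of $P|_U$.
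\end{itemize}

\subsection{Framed bundles}
Fix $p\in S^2$, and let $\ell,\bar\ell$ be the two lines of $X_\CC$ through $p$. Stereographic projection identifies $X\setminus(\ell\cup\bar\ell)$ with a real affine plane, with coordinates $x,y$.

Let $\cM_n$ denote the moduli space of $G_\CC$-bundles on $X_\CC$ with instanton number $n$, together with a trivialisation along $\ell\cup\bar\ell$. By blowing up and down in the boundary, one may replace $X$ by $\PP^2$, or by the product $\PP^1_x\times\PP^1_y$. These identifications respect complex conjugation. We need the following known facts (see~\cite{Atiyah} and \cite[\S\S2--4]{BFG}).
\begin{itemize}
\item The space $\cM_n$ is a smooth connected variety, and it carries a universal bundle.
\item There is a morphism $\eta:\cM_n\to\operatorname{Sym}^n\CC$. The support of $\eta(F)$ consists of those $x$ for which $F$ is nontrivial on $\{x\}\times\PP^1_y$. Away from these lines, the framing extends to a trivialisation of $F$.
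\item (Factorisation.) If $\eta(F),\eta(F')$ are disjoint, then gluing by these trivialisations gives a framed bundle $F*F'$, with $\eta(F*F')=\eta(F)+\eta(F')$. This works in families. Conversely, each decomposition of $\eta(F'')$ into two disjoint divisors comes from a unique decomposition $F''=F*F'$.
\end{itemize}

\begin{Proposition}\label{prop.connected}\sl
If $P$ is definite, then $k(P)$ is even, and $c(P)$ depends only on $k(P)$.
\end{Proposition}
\demo By (\ref{vanishing}), the deformations of $P$ restrict to a versal family on $\ell$. Hence the members which are trivial on $\ell$ form a dense Zariski open subset of $B_\CC$ near $b_0$. This subset has real points arbitrarily close to $b_0$. By \S\ref{sec.nearby}, we may assume that $P$ is trivial on $\ell$, and hence on $\bar\ell$. A real point in the fibre over $p$ then gives a real framing.

The divisor $\eta(P)$ is invariant under conjugation, and it has no real points by Lemma~\ref{lemma.realcurve}. Let $\cM_n^+\subseteq\cM_n$ be the open set where $\eta$ is supported in the upper half-plane. By the uniqueness of factorisation,
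\[ P=F*\overline F\quad\text{for some $F\in\cM_n^+$},\qquad k(P)=2n. \]

Conversely, the bundles $F*\overline F$ form a real family, whose parameter space is an open subvariety of the Weil restriction of $\cM_n$. Its real points include $\cM_n^+$. These bundles are definite, since they have a real framing at $p$.

It remains to see that $\cM_n^+$ is connected. Join two of its points by a path in $\cM_n$. For large $a>0$, the translation $x\mapsto x+a\sqrt{-1}$ moves the whole path into $\cM_n^+$. The endpoints stay inside $\cM_n^+$ during this translation, which proves the claim. \qed

\subsection{}
We need one explicit bundle for each instanton number.

\begin{Lemma}\label{lemma.examples}\sl
For each $n\ge0$, there is a mild bundle $P_n$ on $X$ such that $k(P_n)=2n$ and $P_n|_U$ is trivial.
\end{Lemma}
\demo The homomorphism $SU_2\to G$ attached to $\theta$ has Dynkin index one. Hence it preserves instanton numbers and mildness, and we may assume that $G=SU_2$. Let $P_0$ be trivial.

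Given $P_n$, choose a good element $e$, and form $\cZ$ as in \S\ref{sec.moves}. The section $u_0$ has $d(u_0)=-2$, and it moves in a real pencil of disjoint sections. Hence $\cZ\simeq\Delta\times\PP^1_\RR$. Let $u$ be the graph of a real double cover $\Delta\to\PP^1_\RR$. Its normal bundle has degree $4$, so $d(u)=2$.

Put $P_{n+1}=(P_n)_u$. By Lemma~\ref{lemma.degree}, its instanton number is $2n+2$. The associated rank two bundle on $\Delta_\CC$ has $\cO(1)$ as a subbundle, so it is $\cO(1)\oplus\cO(-1)$. Thus $P_{n+1}$ is mild. \qed

\subsection{The proof of Theorem~\ref{main.theorem}}
By Proposition~\ref{prop.minimal}, a definite bundle on $U$ has a mild extension $P$. By Proposition~\ref{prop.connected}, we have $k(P)=2n$ for some $n\ge0$, and $c(P)=c(P_n)$. Both bundles are mild, hence $P|_U\simeq P_n|_U$. The latter is trivial. \qed

\section{The classical groups}\label{sec.classical}
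In this section we prove Theorem~\ref{classical.theorem}. The description of $X$ shows that the units of $R_\CC$ are constants, that $\operatorname{Pic}R=0$, and that $\operatorname{Pic}R_\CC\simeq\ZZ$ by the degree on $S^2$.

\subsection{Quaternionic modules}
A projective $R_\HH$-module $M$ of rank one is a torsor under $\HH^\times$. Its reduced norm is a line bundle on $U$, which is trivial. A trivialisation reduces the structure group to $SU_2$. After changing its sign if necessary, the resulting bundle is definite. Hence $M$ is free by Theorem~\ref{main.theorem}.

Now let $M$ have rank $n\ge2$. View it as a complex vector bundle of rank $2n$ on $U_\CC$, with an antilinear operator $j$. Choose a finite-dimensional real subspace $V\subseteq M$ which maps onto the fibre at each real point, and onto the sum of the fibres at each pair of conjugate non-real points.

Consider the condition on $v\in V$ that $v,jv$ be linearly dependent at a given point. It has real codimension $4n>2$ at a real point, and $2(2n-1)>4$ at any other point. These numbers exceed the real dimensions of $S^2$ and $U(\CC)$ respectively, so a general $v$ satisfies the condition nowhere. Such a $v$ generates a free direct summand of $M$, and part (1) follows by induction.

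\subsection{Definite spaces}
A standard space is topologically trivial. Conversely, consider a definite space of rank $n$ whose topological bundle is trivial.

For $D=\HH$, it is a definite bundle under the compact symplectic group, and Theorem~\ref{main.theorem} applies.

For $D=\CC$, its determinant has degree zero, and is therefore free. The form on the determinant is given by a unit, i.e., by a positive constant. Thus the determinant has a unit basis vector, and we get a definite $SU_n$-bundle, which is trivial.

For $D=\RR$, the same argument gives a definite $SO_n$-bundle. The case $n=1$ is now clear, and the case $n=2$ is that of a complex space of rank one. Let $n\ge3$. The obstruction to lifting the bundle to $\mathit{Spin}_n$ lies in $H^2_{\text{\'et}}(U,\ZZ/2)$. By~\cite{Cox}, this is the equivariant cohomology of $U(\CC)$ under conjugation. Since $U(\CC)$ retracts equivariantly onto $S^2$, we have
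\[ H^2_{\text{\'et}}(U,\ZZ/2)\simeq H^2(S^2,\ZZ/2)\oplus H^2(\RR\PP^\infty,\ZZ/2). \]
The first component of the obstruction is the Stiefel--Whitney class $w_2$, and the second is the obstruction at a real point. Both vanish, so a lift exists. After twisting it by a constant $\ZZ/2$-torsor if necessary, the lift is definite, and hence trivial. This proves part (2).

\subsection{Completions}
The orthogonal complement of the columns in part (3) is a definite space of rank $n-m$, whose topological bundle is stably trivial. A stably trivial bundle on $S^2$ is trivial, except possibly for a real bundle of rank two. By part (2) the complement has an orthonormal basis, which supplies the missing columns. \qed

\subsection{}
Our argument says nothing about definite spaces which are topologically nontrivial. They need not extend to $X$ as unimodular spaces. Moreover, the argument gives no bound on the degrees of the polynomials in a trivialisation.

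\smallskip
\noindent{\bf Problem 1.} Decide whether every definite space over $R$ or $R_\CC$ is determined up to isometry by its topological bundle.

\smallskip
\noindent{\bf Problem 2.} Find an algorithm for Theorem~\ref{classical.theorem}\,(3) which comes with an explicit degree bound in terms of the given matrix.

\begin{thebibliography}{99}
\bibitem{AHW} A.~Asok, M.~Hoyois and M.~Wendt. Affine representability results in $\mathbb A^1$-homotopy theory, II. \emph{Geom. Topol.} 22 (2018).
\bibitem{Atiyah} M.~F.~Atiyah. Instantons in two and four dimensions. \emph{Comm. Math. Phys.} 93 (1984).
\bibitem{BS} V.~Balaji and C.~S.~Seshadri. Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface. \emph{J. Algebraic Geom.} 24 (2015).
\bibitem{BO} J.~Barge and M.~Ojanguren. Fibr\'es alg\'ebriques sur une surface r\'eelle. \emph{Comment. Math. Helv.} 62 (1987).
\bibitem{Bourbaki} N.~Bourbaki. \emph{Groupes et alg\`ebres de Lie}, Ch.~4--6. Hermann, 1968.
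\bibitem{BFG} A.~Braverman, M.~Finkelberg and D.~Gaitsgory. Uhlenbeck spaces via affine Lie algebras. In \emph{The Unity of Mathematics}, Progr. Math. 244, Birkh\"auser, 2006.
\bibitem{BT} F.~Bruhat and J.~Tits. Groupes alg\'ebriques sur un corps local, III. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 34 (1987).
\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc. Fibr\'es quadratiques et composantes connexes r\'eelles. \emph{Math. Ann.} 244 (1979).
\bibitem{Cox} D.~A.~Cox. The \'etale homotopy type of varieties over $\RR$. \emph{Proc. Amer. Math. Soc.} 76 (1979).
\bibitem{Fossum} R.~Fossum. Vector bundles over spheres are algebraic. \emph{Invent. Math.} 8 (1969).
\bibitem{Grothendieck} A.~Grothendieck. Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann. \emph{Amer. J. Math.} 79 (1957).
\bibitem{KOP} M.-A.~Knus, M.~Ojanguren and R.~Parimala. Positive-definite quadratic bundles over the plane. \emph{Comment. Math. Helv.} 57 (1982).
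\bibitem{Lam} T.~Y.~Lam. \emph{Serre's Problem on Projective Modules}. Springer, 2006.
\bibitem{Langton} S.~Langton. Valuative criteria for families of vector bundles on algebraic varieties. \emph{Ann. of Math.} 101 (1975).
\bibitem{LMB} G.~Laumon and L.~Moret-Bailly. \emph{Champs alg\'ebriques}. Springer, 2000.
\bibitem{Moore} N.~Moore. Algebraic vector bundles over the 2-sphere. \emph{Invent. Math.} 14 (1971).
\bibitem{OS} M.~Ojanguren and R.~Sridharan. Cancellation of Azumaya algebras. \emph{J. Algebra} 18 (1971).
\bibitem{Parimala} S.~Parimala. Failure of a quadratic analogue of Serre's conjecture. \emph{Bull. Amer. Math. Soc.} 82 (1976).
\bibitem{Raghunathan} M.~S.~Raghunathan. Principal bundles on affine space and bundles on the projective line. \emph{Math. Ann.} 285 (1989).
\bibitem{Ramanathan} A.~Ramanathan. Deformations of principal bundles on the projective line. \emph{Invent. Math.} 71 (1983).
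\bibitem{Serre} J.-P.~Serre. \emph{Galois Cohomology}. Springer, 1997.
\bibitem{Stefan} P.~Stefan. Accessible sets, orbits, and foliations with singularities. \emph{Proc. London Math. Soc.} 29 (1974).
\bibitem{Sussmann} H.~J.~Sussmann. Orbits of families of vector fields and integrability of distributions. \emph{Trans. Amer. Math. Soc.} 180 (1973).
\bibitem{Swan62} R.~G.~Swan. Vector bundles and projective modules. \emph{Trans. Amer. Math. Soc.} 105 (1962).
\bibitem{Swan87} R.~G.~Swan. Vector bundles, projective modules and the $K$-theory of spheres. In \emph{Algebraic Topology and Algebraic $K$-Theory}, Ann. of Math. Stud. 113, Princeton, 1987.
\bibitem{Swan93} R.~G.~Swan. Algebraic vector bundles on the 2-sphere. \emph{Rocky Mountain J. Math.} 23 (1993).
\bibitem{Xie} H.~Xie. The Witt ring of the real sphere. arXiv:2604.17580 (2026).
\end{thebibliography}

\end{document}
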